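\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Dgm}{D_{\mathrm{GM}}}
\newcommand{\Dms}{D_{\mathrm{MS}}}

\title{\LARGE \bf Lattices for Oscillator-to-Oscillator Codes: Gaussian
Displacement Noise and the Minimum Residual Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $K$ quantum oscillators in an arbitrary state. A Gaussian unitary
couples them to $M$ ancilla oscillators in a Gottesman--Kitaev--Preskill (GKP)
lattice state, and every quadrature is then displaced by Gaussian noise of
variance $\sigma^2$. The decoder measures the ancilla stabilizers and tries to
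cancel the displacement of the data. We determine the smallest residual error of
these codes for every $\sigma\le 1/2$. No code has a geometric-mean error
variance below $\sigma^2(e\sigma^2)^{M/K}$, and long codes approach this value
at every ratio $M/K$. We also obtain the complete trade-off between redundancy,
squeezing gain and error, and the corresponding formula for correlated and
unequal noise. The codes combine two-mode squeezing with nested symplectic
lattices. The converse compares the decoding ambiguity of a lattice with the
non-uniformity of its syndrome. Some restriction on $\sigma$ is necessary: the
formula fails for $\sigma>8^{-1/4}$, and the break-even point of these codes is
strictly larger than $1/\sqrt e$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian operations alone cannot protect the state of an oscillator against
Gaussian noise \cite{niset}. In 2019, Noh, Girvin and Jiang \cite{ngj} showed
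that they can do so when supplied with ancillas in the lattice states of
\cite{gkp}. The resulting codes are called oscillator-to-oscillator, or
GKP-stabilizer, codes. They protect analog information, so the error is never
removed entirely. The basic question about them is therefore of rate-distortion
type. Given noise of variance $\sigma^2$ and $\mu$ ancilla modes per data mode,
how small can the residual variance be made?

Several partial answers are known. In \cite{ngj}, a code with one data mode and
one ancilla was shown to reach a residual variance of order
$\sigma^4\log(1/\sigma)$, and a lower bound was derived from quantum capacity.
In \cite{wz}, the codes and the bound were extended to unequal and correlated
noise. In \cite{hk}, it was shown that the error cannot be driven to zero when
the squeezing in the encoder is bounded. In \cite{wbz}, every code was reduced
to two-mode squeezers acting on a general ancilla lattice. The same paper
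introduced the geometric-mean error as the figure of merit, and bounded it below
by $\sigma^2/(2G-1)$ for squeezers of gain $G$ and by
\begin{equation}\label{eq:old}
\frac1e\left(\frac{\sigma^2}{1-\sigma^2}\right)^{1+\mu}
\end{equation}
for all gains. Lattices with one and two modes were studied there numerically,
and the multimode optimization was left open. Further constructions appear in
\cite{bwz}. The largest $\sigma$ at which some code reduces the noise is called
the break-even point. It was placed in the interval $[1/\sqrt e,1/\sqrt2]$ in
\cite{wbz,review}, and the numerical value found in \cite{wbz} is $0.605(5)$,
at the lower end.

More is known about sending qubits over the same channel. The rate
$\log(1/(e\sigma^2))$ is achievable \cite{hw}, and GKP codes achieve it
\cite{hp,szj,zj}. Upper bounds on the quantum capacity were given in
\cite{naj,fkg,lin}. It was shown very recently that this rate equals the
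capacity at sufficiently low noise \cite{mele} (see also \cite{pirandola}), and
that certain non-Gaussian inputs give positive capacity beyond
$\sigma=1/\sqrt e$ \cite{mele,lin}. The GKP constructions studied so far have
thresholds equal to $1/\sqrt e$ or numerically indistinguishable from it
\cite{szj,linnoh}.

Three features of this body of work are relevant here. (a) Capacity theorems
give lower bounds on the analog error, but they do not give analog codes. A
capacity-achieving code protects a finite-dimensional space, whereas an
oscillator-to-oscillator code must protect every state, of any energy, with a
Gaussian encoder. To our knowledge, no family of such codes was known to meet
any of the lower bounds. (b) A volume count suggests an answer, but it is not a
proof. The codes are degenerate, since displacements that differ by a stabilizer
need not be told apart, and degeneracy is known to defeat such counts for qubit
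codes \cite{dss}. (c) In classical analog transmission, the gap between scalar
and optimal schemes is closed by high-dimensional nested lattices \cite{zse,kz}.

In this paper we show that the optimal residual variance is exactly
$\sigma^2(e\sigma^2)^\mu$ for all $\mu>0$ and all $\sigma\le1/2$, and we find
the least gain that attains it. The encoder is the two-mode squeezer of
\cite{ngj}. The ancilla lattice is a random stabilizer state on GKP qudits, in
the manner of \cite{hp,szj}. The converse holds for every finite code and uses
no capacity theorem. We also show that degeneracy does improve on the formula
when $\sigma>8^{-1/4}\approx0.5946$, and that it moves the break-even point
above $1/\sqrt e\approx0.6065$. We do not determine the optimum for
$\sigma>1/2$.

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts
about lattices that we need. Section \ref{sec:iid} states and proves the results
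for independent noise of equal variance. Section \ref{sec:general} treats an
arbitrary noise covariance. Section \ref{sec:compare} compares the results with
earlier bounds, and Section \ref{sec:concl} concludes. The proofs of the lattice
lemmas are in the appendices.

Regarding notation, logarithms are natural, and $H$ and $h$ denote discrete and
differential entropy. We write $A\succeq B$ when $A-B$ is positive semidefinite.
Quadratures are normalized so that the vacuum has variance $1/2$. The subscripts
$d$ and $a$ denote the data and ancilla parts of a vector or matrix.

\section{Preliminaries on Lattices}\label{sec:prelim}

\subsection{Symplectic Lattices}

The phase space of $k$ modes is $\R^{2k}$ with the form $x^T\Omega y$, where
$\Omega$ is the direct sum of $k$ copies of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A matrix $S$ is
symplectic if $S^T\Omega S=\Omega$. For a full-rank lattice $\Lambda$ with cell
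volume $V(\Lambda)$, define
\[
\Lambda^*=\{u: u^T\lambda\in2\pi\Z\ \ \forall\lambda\in\Lambda\},\qquad
\Lambda^\perp=\{x: x^T\Omega\lambda\in2\pi\Z\ \ \forall\lambda\in\Lambda\}.
\]
We call $\Lambda\subset\R^{2M}$ \emph{self-dual} if $\Lambda^\perp=\Lambda$. In
that case
\begin{equation}\label{eq:selfdual}
\Lambda^*=\Omega\Lambda,\qquad V(\Lambda)=(2\pi)^M .
\end{equation}
Self-dual lattices are the stabilizer lattices of GKP states. Each is the image
of the square lattice $\sqrt{2\pi}\,\Z^{2M}$ under a symplectic matrix
\cite{gkp,cea}.

By Williamson's theorem \cite{williamson}, a positive definite $2N\times2N$
matrix $B$ can be written as $R\,\Delta R^T$ with $R$ symplectic and
$\Delta=\bigoplus_j\nu_jI_2$. The numbers $\nu_1,\dots,\nu_N$ are its symplectic
eigenvalues. They do not change when $B$ is replaced by $SBS^T$ with $S$
symplectic, and $\det B=\prod_j\nu_j^2$. We have
$B^{-1}=R^{-T}\Delta^{-1}R^{-1}$. Since $R^T\Omega=\Omega R^{-1}$, we also have
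$\Omega^TB\Omega=R^{-T}\Delta R^{-1}$. Hence
\begin{equation}\label{eq:quarter}
B^{-1}\succeq16\,\Omega^TB\,\Omega\quad\Longleftrightarrow\quad
\nu_j\le\tfrac14\ \text{ for all } j.
\end{equation}

\subsection{Gaussian Noise Modulo a Lattice}

Let $\Lambda\subset\R^k$ be any full-rank lattice and let
$Y\sim\mathcal N(0,C)$. Define the \emph{ambiguity} and the
\emph{non-uniformity} of $Y$ modulo $\Lambda$ by
\[
\sH(\Lambda,C)=H(Y\mid Y\bmod\Lambda),\qquad
\sF(\Lambda,C)=\log V(\Lambda)-h(Y\bmod\Lambda).
\]
Both are nonnegative, and neither changes if a constant vector is added to $Y$.
The second is the relative entropy of $Y\bmod\Lambda$ with respect to the
uniform law. The chain rule gives
\begin{equation}\label{eq:chain}
h(Y\bmod\Lambda)=h(Y)-\sH(\Lambda,C).
\end{equation}
Both quantities can be bounded by theta series.

\begin{lemma}\label{lem:H}
$\displaystyle \sH(\Lambda,C)\le\log\sum_{\lambda\in\Lambda}
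\exp\!\big(-\tfrac18\lambda^TC^{-1}\lambda\big).$
\end{lemma}

\begin{lemma}\label{lem:F}
$\displaystyle \log\sum_{u\in\Lambda^*}\exp(-2u^TCu)\le\sF(\Lambda,C)\le
\sum_{u\in\Lambda^*\setminus\{0\}}\exp(-u^TCu).$
\end{lemma}
\noindent\textbf{Proof:} Both lemmas are proved in Appendix \ref{app:theta}.

\medskip
In one dimension we will also use the difference
\begin{equation}\label{eq:delta}
\delta(\ell,a)=\sH(\ell\Z,a)-\sF\big(\tfrac{2\pi}{\ell}\Z,a\big),
\qquad \ell,a>0 .
\end{equation}

\section{Codes for Independent Noise of Equal Variance}\label{sec:iid}

\subsection{Problem Statement and Main Result}

We use the model of \cite{ngj,hk,wbz}. The $K$ data modes are joined by $M$
ancilla modes in the ideal GKP state of a self-dual lattice $\Lambda$. A
Gaussian unitary with symplectic matrix $S$ acts on all $N=K+M$ modes, and the
channel displaces them by a random vector $\xi$. The decoder inverts the
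unitary, which turns the displacement into $S^{-1}\xi$. It then measures the
ancilla stabilizers and applies a corrective displacement to the data. The net
effect on the data is a random displacement that does not depend on their state.
The performance of a code is thus described by the following classical
quantities.

\begin{defi}\label{def:code}
A $(K,M)$ code consists of a $2N\times2N$ symplectic matrix $S$, a self-dual
lattice $\Lambda\subset\R^{2M}$ and a measurable map
$f:\R^{2M}/\Lambda\to\R^{2K}$. Write $X=(X_d,X_a)=S^{-1}\xi$. The syndrome and
the residual error are
\[
T=X_a\bmod\Lambda,\qquad W=X_d-f(T).
\]
With $V=\E[WW^T]$, the geometric-mean error, the mean-square error and the gain
of the code are
\[
\Dgm=(\det V)^{1/2K},\qquad \Dms=\frac{\operatorname{tr}V}{2K},\qquad
\gamma(S)=\big(\det\,(S^TS)_{dd}\big)^{1/2K}.
\]
Both errors are taken to be infinite if $\E\|W\|^2=\infty$. A triple
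$(\mu,\gamma,D)$ is achievable if for every $\epsilon>0$ there is a code with
\[
M/K\le\mu+\epsilon,\qquad\gamma(S)\le\gamma+\epsilon,\qquad\Dgm\le D+\epsilon .
\]
\end{defi}

We always have $\Dgm\le\Dms$. When the code is written as in \cite{wbz} with
squeezers of gains $G_i$, the number $\gamma(S)$ is the geometric mean of the
$2G_i-1$ over the data modes. It does not count the squeezing used to prepare
the ancilla state. Throughout this section $\xi\sim\mathcal N(0,\sigma^2I_{2N})$.

\begin{thm}\label{thm:main}
Let $0<\sigma\le1/2$, $\mu>0$ and $\gamma\ge1$. Then $(\mu,\gamma,D)$ is
achievable if and only if
\begin{equation}\label{eq:main}
D\ \ge\ \sigma^2\max\left\{(e\sigma^2)^{\mu},\ \frac1\gamma\right\}.
\end{equation}
More precisely, the following hold.
\begin{enumerate}
\item[(a)] If $\sigma\le1/2$, every $(K,M)$ code satisfies
$\Dgm\ge\sigma^2(e\sigma^2)^{M/K}$ and $\Dgm\ge\sigma^2/\gamma(S)$.
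\item[(b)] If $\sigma<1/\sqrt e$, every triple satisfying \eqref{eq:main} is
achievable. For $\mu\ge1$ this remains true with $\Dms$ in place of $\Dgm$.
\end{enumerate}
\end{thm}
\noindent\textbf{Proof:} See Section \ref{sec:scheme} for (b) and Section
\ref{sec:converse} for (a). The first assertion follows from these because
$e\sigma^2<1$.

\medskip
The bound $\sigma^2/\gamma(S)$ in (a) is the geometric-mean form of the
no-threshold theorem of \cite{wbz}, and it holds for all $\sigma$. The next
result shows that the other bound in (a) does not.

\begin{thm}\label{thm:degenerate}
Let $\sigma,\ell>0$ and $\mu>1$, and put
\[
\gamma=(e\sigma^2)^{-\mu}\,e^{(\mu-1)\,\delta(\ell,\sigma^2)} .
\]
If $\gamma>1$, then $(\mu,\gamma,\sigma^2/\gamma)$ is achievable, also with
$\Dms$ in place of $\Dgm$. If $\sigma>8^{-1/4}$, then $\delta(\ell,\sigma^2)>0$
for all sufficiently large $\ell$.
\end{thm}
\noindent\textbf{Proof:} See Section \ref{sec:scheme} for the first statement
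and Appendix \ref{app:delta} for the second.

\begin{cor}\label{cor:threshold}
There is a number $\sigma_1>1/\sqrt e$ with the following property. For every
$\sigma\le\sigma_1$, $\gamma>1$ and $\epsilon>0$, there is a code with a single
data mode, gain $\gamma$ and $\Dms\le\sigma^2/\gamma+\epsilon$.
\end{cor}
\noindent\textbf{Proof:} See Section \ref{sec:scheme}.

\medskip
So the break-even point exceeds $1/\sqrt e$. Moreover, for $\sigma\le\sigma_1$
the noise can be suppressed to any level, with the least gain that the
no-threshold theorem permits.

\subsection{The Coding Scheme}\label{sec:scheme}

The scheme has two parts. Two-mode squeezers copy the data noise, amplified,
into some of the ancillas, which we call \emph{active}. The ancilla lattice then
lets the decoder recover the displacements of the active ancillas almost
exactly.

We begin with one squeezer. Let a data mode and an ancilla mode have independent
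noises $\xi_d\sim\mathcal N(0,\nu I_2)$ and $\xi_a\sim\mathcal N(0,\nu'I_2)$.
For $G\ge1$ and $J=\operatorname{diag}(1,-1)$, the two-mode squeezer is the
symplectic matrix
\[
S_G=\begin{pmatrix}\sqrt G\,I_2&\sqrt{G-1}\,J\\ \sqrt{G-1}\,J&\sqrt G\,I_2\end{pmatrix},
\qquad (S_G^TS_G)_{dd}=(2G-1)I_2 .
\]
It gives $X_d=\sqrt G\,\xi_d-\sqrt{G-1}\,J\xi_a$ and
$X_a=\sqrt G\,\xi_a-\sqrt{G-1}\,J\xi_d$. Thus $X_a\sim\mathcal N(0,aI_2)$ with
\[
a=G\nu'+(G-1)\nu ,
\]
and $a$ takes every value in $[\nu',\infty)$ as $G$ varies. The cross-covariance
of $X_d$ and $X_a$ is $-\sqrt{G(G-1)}\,(\nu+\nu')J$. Gaussian regression
therefore gives
\begin{equation}\label{eq:regress}
X_d=\kappa JX_a+R_d,\qquad R_d\sim\mathcal N\Big(0,\frac{\nu\nu'}{a}I_2\Big),\qquad
\kappa=-\frac{\sqrt{G(G-1)}\,(\nu+\nu')}{a},
\end{equation}
where $R_d$ is independent of $X_a$.

Next we describe what the lattice must do. Consider a block of $m$ ancilla modes
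with independent displacements $Y_j\sim\mathcal N(0,a_jI_2)$, $1\le j\le m$,
some of which are declared active.

\begin{lemma}\label{lem:lattice}
For each active $j$ let $\delta_j=0$. For each other $j$ let $\delta_j$ be
either $0$ or $\delta(\ell_j,a_j)$ for some $\ell_j>0$. Suppose that
\begin{equation}\label{eq:budget}
\sum_{j=1}^m\big(\log(ea_j)-\delta_j\big)<0 .
\end{equation}
Let $Y\in\R^{2mn}$ consist of $n$ independent copies of $(Y_1,\dots,Y_m)$. For
every $\eta>0$ there exist $n$, a self-dual lattice $\Lambda\subset\R^{2mn}$ and
a function $\hat Y$ of $Y\bmod\Lambda$ that estimates each coordinate of each
active mode with mean-square error at most $\eta$.
\end{lemma}
\noindent\textbf{Proof:} The lattice is constructed in Appendix
\ref{app:lattice}.

\medskip
The code is assembled as follows. Take a block of $K_0$ data modes and $M_0$
ancillas. Couple some of the data modes to distinct ancillas by squeezers,
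declare those ancillas active, and leave the other modes alone. The ancilla
displacements are then independent, as the lemma requires. If \eqref{eq:budget}
holds, take $n$ copies of the block together with the lattice of Lemma
\ref{lem:lattice}. The decoder outputs $\kappa J\hat X_a$ for each coupled data
mode and $0$ for each uncoupled one.

For a coupled mode the residual is $R_d+\kappa J(X_a-\hat X_a)$. The vector
$R_d$ is independent of all the ancilla displacements. So the diagonal entries
of $V$ satisfy
\begin{equation}\label{eq:diag}
V_{ii}\le\frac{\nu\nu'}{a}+\kappa^2\eta\quad\text{(coupled mode)},\qquad
V_{ii}=\nu\quad\text{(uncoupled mode)}.
\end{equation}
Here $\kappa$ does not depend on $\eta$ or $n$. Hadamard's inequality
$\det V\le\prod_iV_{ii}$ turns \eqref{eq:diag} into a bound on $\Dgm$.

In the present section $\nu=\nu'=\sigma^2$. We give all squeezers the same gain
and write $g=2G-1$, so that $a=g\sigma^2$ and $\nu\nu'/a=\sigma^2/g$.

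\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}(b):}
Let $\gamma_0=\min\{\gamma,(e\sigma^2)^{-\mu}\}\ge1$, so that \eqref{eq:main}
reads $D\ge\sigma^2/\gamma_0$. Choose integers with
$\mu<M_0/K_0<\mu+\epsilon$. Couple $K'=\min\{K_0,M_0\}$ pairs with
$g=\gamma_0^{K_0/K'}$, and take all $\delta_j=0$. The left side of
\eqref{eq:budget} is
\[
K'\log g+M_0\log(e\sigma^2)\le(M_0-\mu K_0)\log(e\sigma^2)<0 .
\]
The code has gain $g^{K'/K_0}=\gamma_0$. By \eqref{eq:diag},
\[
\Dgm\le\Big(\frac{\sigma^2}{g}+\kappa^2\eta\Big)^{K'/K_0}(\sigma^2)^{1-K'/K_0},
\]
which tends to $\sigma^2/\gamma_0$ as $\eta\to0$. If $\mu\ge1$, then $K'=K_0$
and the same bound holds for $\Dms$. \qed

\medskip\noindent\textbf{Proof of the first statement of Theorem
\ref{thm:degenerate}:} Fix $g$ with $1<g<\gamma$, and write
$\delta=\delta(\ell,\sigma^2)$. Take $M_0>K_0$, couple all $K_0$ data modes, and
use $\delta_j=\delta$ for the $M_0-K_0$ ancillas that are not active. Condition
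\eqref{eq:budget} becomes
\begin{equation}\label{eq:budget2}
\log g<-\frac{M_0}{K_0}\log(e\sigma^2)+\Big(\frac{M_0}{K_0}-1\Big)\delta .
\end{equation}
This holds when $M_0/K_0$ is close enough to $\mu$. The code has gain $g$ and
$\Dms\le\sigma^2/g+\kappa^2\eta$. Let $\eta\to0$ and then $g\to\gamma$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor:threshold}:}
Appendix \ref{app:delta} gives $\ell>0$ and $\sigma_1>1/\sqrt e$ such that
$\delta(\ell,\sigma^2)>\log(e\sigma^2)$ for $1/\sqrt e\le\sigma\le\sigma_1$.
Use this value of $\delta$ in that range, and use $\delta=0$ for
$\sigma<1/\sqrt e$. In both cases the right side of \eqref{eq:budget2} tends to
infinity with $M_0/K_0$. We may therefore take $g=\gamma$, and obtain a $(K,M)$
code with $V_{ii}\le\sigma^2/\gamma+\epsilon$ for every $i$.

Now keep the first data mode, and treat the other $K-1$ as ancillas in square
GKP states whose syndromes are ignored. The lattice
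$\sqrt{2\pi}\,\Z^{2(K-1)}\times\Lambda$ is self-dual, the gain is still
$\gamma$, and the residual of the first mode is unchanged. \qed

\subsection{The Converse}\label{sec:converse}

The main step is an entropy inequality. We state it for a general covariance,
because it is used again in Section \ref{sec:general}.

\begin{lemma}\label{lem:converse}
Let $X=(X_d,X_a)\sim\mathcal N(0,B)$ on $\R^{2K}\times\R^{2M}$, where all
symplectic eigenvalues $\nu_1,\dots,\nu_N$ of $B$ are at most $1/4$. Let
$\Lambda\subset\R^{2M}$ be self-dual and let $T=X_a\bmod\Lambda$. Then every
estimator $f(T)$ of $X_d$ has
\[
(e\Dgm)^K\ge\prod_{j=1}^N(e\nu_j).
\]
\end{lemma}
\noindent\textbf{Proof:} The vector $X_a$ has covariance $A=B_{aa}$. Given
$X_d$, it is Gaussian with covariance $C$, where $C^{-1}=(B^{-1})_{aa}$.
Applying \eqref{eq:chain} conditionally on $X_d$ gives
\[
h(X_d,T)=h(X_d)+h(X_a\mid X_d)-\sH(\Lambda,C)=h(X)-\sH(\Lambda,C).
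\]
By \eqref{eq:selfdual}, $h(T)=M\log2\pi-\sF(\Lambda,A)$. Subtracting, we obtain
the identity
\begin{equation}\label{eq:identity}
h(X_d\mid T)=h(X)-M\log2\pi+\sF(\Lambda,A)-\sH(\Lambda,C).
\end{equation}

We claim that $\sH(\Lambda,C)\le\sF(\Lambda,A)$. The matrix $\Omega$ is block
diagonal, so the ancilla block of \eqref{eq:quarter} reads
$C^{-1}\succeq16\,\Omega^TA\,\Omega$. We apply Lemma \ref{lem:H}, then this
inequality, then $\Lambda^*=\Omega\Lambda$, and finally Lemma \ref{lem:F}:
\begin{align*}
\sH(\Lambda,C)&\le\log\sum_{\lambda\in\Lambda}e^{-\lambda^TC^{-1}\lambda/8}
\le\log\sum_{\lambda\in\Lambda}e^{-2(\Omega\lambda)^TA(\Omega\lambda)}\\
&=\log\sum_{u\in\Lambda^*}e^{-2u^TAu}\le\sF(\Lambda,A).
\end{align*}
This proves the claim. Since $h(X)=\sum_j\log(2\pi e\nu_j)$, equation
\eqref{eq:identity} gives
\[
h(X_d\mid T)\ge K\log2\pi+\sum_{j=1}^N\log(e\nu_j).
\]
On the other hand, the Gaussian law maximizes entropy for a given matrix of
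second moments, so
\[
h(X_d\mid T)=h(W\mid T)\le h(W)\le K\log(2\pi e\Dgm).
\]
The last two displays together give the lemma. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}(a):}
The covariance of $X$ is $B=\sigma^2S^{-1}S^{-T}$. All its symplectic
eigenvalues equal $\sigma^2\le1/4$. Lemma \ref{lem:converse} gives
$(e\Dgm)^K\ge(e\sigma^2)^{K+M}$, which is the first bound.

For the second, note that $f(T)$ is a function of $X_a$. Hence $V$ dominates the
conditional covariance of $X_d$ given $X_a$, which is
$\big((B^{-1})_{dd}\big)^{-1}=\sigma^2\big((S^TS)_{dd}\big)^{-1}$. Taking
determinants gives $\Dgm\ge\sigma^2/\gamma(S)$. \qed

\subsection{Intuition about the Result}

A self-dual lattice provides an area of $2\pi$ per ancilla mode, and typical
noise fills an area of $2\pi e\sigma^2$. Each ancilla therefore has room to
spare by a factor $1/(e\sigma^2)$. A symplectic map preserves volume, so the
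encoder can enlarge the ancilla noise by this factor and shrink the conditional
data noise by the same factor. With $\mu$ ancillas per data mode the total
reduction is $(e\sigma^2)^\mu$. This is the principle of modulo-lattice
modulation \cite{kz}, with the cell volume fixed by the commutation relations.

Identity \eqref{eq:identity} shows the two corrections to this count. The term
$\sH$ is a gain: it is noise entropy that the decoder never has to resolve. The
term $\sF$ is a loss: it is syndrome capacity that goes unused. A long
stabilizer vector of length $\ell$ contributes roughly $e^{-\ell^2/8\sigma^2}$
to the gain and $e^{-\sigma^2\ell^2}$ to the loss. The two exponents cross at
$\sigma^4=1/8$, which explains Theorem \ref{thm:degenerate}. The lower bound in
Lemma \ref{lem:F}, which holds for every lattice, gives up a factor of two in
the exponent. That is why the converse stops at $\sigma^4=1/16$.

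\section{Codes for General Gaussian Noise}\label{sec:general}

\subsection{The Minimum Error for an Arbitrary Covariance}

Let $\Sigma$ be a positive definite covariance matrix on $N_0$ modes, with
symplectic eigenvalues $\nu_1,\dots,\nu_{N_0}$, and let $1\le K_0<N_0$. Suppose
that the noise $\xi$ consists of $n$ independent copies of
$\mathcal N(0,\Sigma)$. Let $D^*(\Sigma,K_0)$ be the infimum of $\Dgm$ over all
$n$ and all $(nK_0,\,n(N_0-K_0))$ codes.

\begin{thm}\label{thm:general}
If $\nu_j\le1/4$ for all $j$, then
\[
D^*(\Sigma,K_0)=\frac1e\Big(\prod_{j=1}^{N_0}e\nu_j\Big)^{1/K_0}
=\frac1e\Big(e^{N_0}\sqrt{\det\Sigma}\Big)^{1/K_0}.
\]
The right side is an upper bound on $D^*(\Sigma,K_0)$ whenever $\nu_j<1/e$ for
all $j$.
\end{thm}
\noindent\textbf{Proof:} For any code, the covariance of $S^{-1}\xi$ has the
symplectic eigenvalues $\nu_j$, each repeated $n$ times. Lemma
\ref{lem:converse} gives the lower bound.

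For the upper bound, write $\Sigma=R\Delta R^T$ as in Williamson's theorem, and
let the encoder end by applying $R$ to each block. As in \cite{wz}, this reduces
the problem to independent noises of variances $\nu_j$. Take modes
$1,\dots,K_0$ as data. Couple mode $1$ to mode $K_0+1$ by one squeezer, and use
the scheme of Section \ref{sec:scheme} with all $\delta_j=0$. Put
$\theta=\prod_{j>K_0}(e\nu_j)<1$. Condition \eqref{eq:budget} says that the
variance $a$ of the active ancilla satisfies $a<\nu_{K_0+1}/\theta$. Since
$\theta<1$, we can choose $G$ so that $a$ is as close to this value as we wish.

By \eqref{eq:diag}, the residual variance of mode $1$ then approaches
$\nu_1\theta$. The other data modes keep their variances. Hence
\[
D^*(\Sigma,K_0)^{K_0}\le\theta\prod_{j\le K_0}\nu_j
=e^{-K_0}\prod_{j=1}^{N_0}(e\nu_j).\qquad\qed
\]

\subsection{A Few Special Cases}

\subsubsection{Unequal variances}
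For independent modes with standard deviations $\sigma_j\le1/2$ and one data
mode per block, the optimum is $e^{N_0-1}\prod_j\sigma_j^2$. This is the setting
of \cite{wz}, with coding across blocks allowed. The optimum does not depend on
which mode carries the data, and one squeezer per block suffices.

\subsubsection{Photon loss}
A pure-loss channel of transmissivity $\tau$, preceded by a quantum-limited
amplifier of gain $1/\tau$, adds Gaussian noise of variance $1-\tau$
\cite{naj}. For $\tau\ge3/4$, the optimal error over the converted channel is
$(1-\tau)\big(e(1-\tau)\big)^\mu$. We make no claim about schemes that treat
loss without this conversion.

\section{Comparison with Earlier Bounds}\label{sec:compare}

The optimum in Theorem \ref{thm:main} exceeds the lower bound \eqref{eq:old} by
the factor $\big(e(1-\sigma^2)\big)^{1+\mu}$, which is larger than $2^{1+\mu}$
for all $\sigma\le1/2$. Table \ref{tab} gives some values. At $\mu=1$ the
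optimum is $e\sigma^4$. Coding across many modes therefore removes the
logarithmic factor in the performance of the two-mode code of \cite{ngj}.

\begin{table}[htp]
\centering
\begin{tabular}{c|cc|cc}
 &\multicolumn{2}{c|}{$\mu=1$}&\multicolumn{2}{c}{$\mu=3$}\\
$\sigma$&bound \eqref{eq:old}&optimum&bound \eqref{eq:old}&optimum\\\hline
$0.1$&$3.75\cdot10^{-5}$&$2.72\cdot10^{-4}$&$3.83\cdot10^{-9}$&$2.01\cdot10^{-7}$\\
$0.3$&$3.60\cdot10^{-3}$&$2.20\cdot10^{-2}$&$3.52\cdot10^{-5}$&$1.32\cdot10^{-3}$\\
$0.5$&$4.09\cdot10^{-2}$&$1.70\cdot10^{-1}$&$4.54\cdot10^{-3}$&$7.85\cdot10^{-2}$
\end{tabular}
\caption{Residual variance with no limit on the gain.}\label{tab}
\end{table}

The bound \eqref{eq:old} comes from an upper bound on the quantum capacity, and
it can be sharpened by inserting the better bounds of \cite{fkg,lin}. In the
low-noise region where \cite{mele} determines the capacity, the same argument
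yields the first bound in Theorem \ref{thm:main}(a). Our proof of that bound is
independent of those results. It covers all $\sigma\le1/2$, but it applies only
to the codes of Definition \ref{def:code} and does not determine the capacity.

Theorem \ref{thm:main} also shows that the no-threshold bound of \cite{wbz} is
tight for every gain $\gamma\le(e\sigma^2)^{-\mu}$. For $\sigma\le1/2$, any
larger gain is of no use.

Finally, Corollary \ref{cor:threshold} shows that $1/\sqrt e$ is not the limit
for GKP-stabilizer codes. The margin $\sigma_1-1/\sqrt e$ given by our argument
is extremely small, and we have not tried to optimize it. The inputs used for
qubit transmission in \cite{mele,lin} reach considerably further, but they do
not give codes of the present kind.

\section{Conclusion}\label{sec:concl}

We have determined the optimal trade-off between redundancy, gain and residual
error for oscillator-to-oscillator GKP codes when $\sigma\le1/2$. We have also
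determined the optimal error for every Gaussian noise whose symplectic
eigenvalues are at most $1/4$. In this range, two-mode squeezing with a nested
ancilla lattice is optimal and degeneracy gives no advantage. For
$\sigma>8^{-1/4}$ degeneracy does give an advantage, and it raises the
break-even point above $1/\sqrt e$.

Several questions remain open. We do not know whether \eqref{eq:main} is still
necessary for $1/2<\sigma\le8^{-1/4}$, nor the exact break-even point. Our codes
are obtained by a random choice, they use ideal GKP states, and their decoders
are not efficient. The optimum at a fixed small number of modes is also not
determined here.

\appendix

\section{Proofs of the theta series bounds}\label{app:theta}

\textbf{Proof of Lemma \ref{lem:H}:} This is the cutoff-rate bound on
equivocation \cite{arimoto}, applied to a lattice. Let $\varphi$ be the density
of $Y$ and let $\mathcal P$ be a fundamental cell of $\Lambda$. Given
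$Y\bmod\Lambda=t\in\mathcal P$, the vector $Y$ equals $t+\lambda$ with
probability
$w_\lambda(t)=\varphi(t+\lambda)/\sum_{\lambda'}\varphi(t+\lambda')$. Shannon
entropy is at most the R\'enyi entropy of order $1/2$. Combining this with
Jensen's inequality, we get
\begin{align*}
\sH(\Lambda,C)&\le\E\log\Big(\sum_\lambda\sqrt{w_\lambda}\Big)^2
\le\log\int_{\mathcal P}\Big(\sum_\lambda\sqrt{\varphi(t+\lambda)}\Big)^2dt\\
&=\log\sum_\lambda\int_{\R^k}\sqrt{\varphi(x)\varphi(x+\lambda)}\,dx .
\end{align*}
The last integral equals $\exp(-\lambda^TC^{-1}\lambda/8)$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem:F}:} Replacing $\Lambda$ by
$C^{-1/2}\Lambda$, we may assume that $C=I$. Integrals below are taken with
respect to the uniform probability measure on $\R^k/\Lambda$. Let $\rho_t$ be
the density of $\mathcal N(0,tI)\bmod\Lambda$ with respect to this measure. It
is smooth and positive, and
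\[
\rho_t(x)=\sum_{u\in\Lambda^*}e^{-t\|u\|^2/2}e^{iu^Tx},\qquad
\partial_t\rho_t=\tfrac12\nabla^2\rho_t,\qquad
\int\rho_t^2=\sum_{u\in\Lambda^*}e^{-t\|u\|^2}.
\]
We have $\sF(\Lambda,I)=\int\rho_1\log\rho_1$. The upper bound follows from
$\log\rho_1\le\rho_1-1$.

For the lower bound we differentiate an $L^\alpha$ norm along the heat flow.
This is Gross's method \cite{gross}; related uses of it for heat kernels appear
in \cite{bbg}. The Gaussian logarithmic Sobolev inequality \cite{gross} states
that for $Y\sim\mathcal N(0,tI)$ and a smooth positive $\psi$,
\begin{equation}\label{eq:lsi}
\E[\psi\log\psi]-\E[\psi]\log\E[\psi]\le\frac t2\,
\E\frac{\|\nabla\psi\|^2}{\psi},
\end{equation}
where $\psi$ is evaluated at $Y$. For $\alpha>1$ put
$Z(\alpha,t)=\int\rho_t^\alpha$, and apply \eqref{eq:lsi} to the periodic
function $\psi=\rho_t^{\alpha-1}$. Then
\[
\E[\psi]=Z,\qquad\E[\psi\log\psi]=(\alpha-1)\,\partial_\alpha Z,\qquad
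\E\frac{\|\nabla\psi\|^2}{\psi}=(\alpha-1)^2\int\rho_t^{\alpha-2}\|\nabla\rho_t\|^2 .
\]
The heat equation and integration by parts give
\[
\partial_tZ=-\frac{\alpha(\alpha-1)}2\int\rho_t^{\alpha-2}\|\nabla\rho_t\|^2 .
\]
Substituting these expressions into \eqref{eq:lsi} and dividing by $Z$, we
obtain
\[
(\alpha-1)\,\partial_\alpha\log Z-\log Z\le
-\frac{t(\alpha-1)}{\alpha}\,\partial_t\log Z .
\]
In terms of the R\'enyi divergence $r(\alpha,t)=\log Z(\alpha,t)/(\alpha-1)$,
this says
\[
\partial_\alpha r+\frac t\alpha\,\partial_tr\le0 .
\]
Hence $r(\alpha,\alpha)$ is nonincreasing in $\alpha>1$. The function $Z$ is
smooth and $Z(1,t)=1$ for all $t$, so
\[
\lim_{\alpha\downarrow1}r(\alpha,\alpha)=\partial_\alpha Z(1,1)
=\int\rho_1\log\rho_1 .
\]
Therefore
$\sF(\Lambda,I)\ge r(2,2)=\log\sum_{u\in\Lambda^*}e^{-2\|u\|^2}$. \qed

\section{Existence of good ancilla lattices}\label{app:lattice}

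We prove Lemma \ref{lem:lattice}. The lattice is obtained by Construction A
\cite{loeliger} from a random stabilizer state, and it is decoded by hashing
\cite{bdsw} with the analog part of the syndrome as side information. Square GKP
qudits were used in this way for qubit transmission in \cite{szj}. Here the
cells may be rectangular, and the goal is to estimate the displacement itself.

\medskip\noindent\emph{The lattice.} Let $p$ be a prime. Give the two
coordinates of mode $j$ periods $b_j$ and $b_j'$ with $b_jb_j'=2\pi p$. If
$\delta_j$ was chosen to be $0$, take $b_j=b_j'=b$, where $b=\sqrt{2\pi p}$.
Otherwise take $b_j=\ell_j$. Let $\Phi$ be the $2mn\times2mn$ diagonal matrix
whose entries are $b_j/p$ and $b_j'/p$ in each of the $n$ copies. For integer
vectors $u$ and $v$,
\begin{equation}\label{eq:form}
(\Phi u)^T\Omega(\Phi v)=\frac{2\pi}p\,u^T\Omega v .
\end{equation}
Let $\mathcal C\subset\mathbb F_p^{2mn}$ be a Lagrangian subspace, that is, a
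subspace equal to its own orthogonal complement under $u^T\Omega v$. Define
\[
\Lambda=\{\Phi u:\ u\in\Z^{2mn},\ u\bmod p\in\mathcal C\},
\]
so that $p\,\Phi\Z^{2mn}\subset\Lambda\subset\Phi\Z^{2mn}$. By \eqref{eq:form},
$(p\,\Phi\Z^{2mn})^\perp=\Phi\Z^{2mn}$, and hence
$\Lambda^\perp\subset\Phi\Z^{2mn}$. Again by \eqref{eq:form}, a vector $\Phi v$
lies in $\Lambda^\perp$ exactly when $v\bmod p$ is orthogonal to $\mathcal C$.
Thus $\Lambda$ is self-dual.

Write $Y=\Phi(U+\Theta)$ with $U\in\Z^{2mn}$ and $\Theta\in[0,1)^{2mn}$, and let
$\bar U=U\bmod p$. From $Y\bmod\Lambda$ the decoder learns $\Theta$ and the
coset $\bar U+\mathcal C$.

\medskip\noindent\emph{The entropy of $\bar U$.} Consider one coordinate
$y\sim\mathcal N(0,a)$ with period $\beta$, and let $\bar u$ and $\vartheta$ be
the corresponding entries of $\bar U$ and $\Theta$. The pair
$(\bar u,\vartheta)$ is equivalent to $y\bmod\beta$, and $\vartheta$ is
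equivalent to $y\bmod(\beta/p)$. By \eqref{eq:chain},
\begin{align*}
H(\bar u\mid\vartheta)&=h(y\bmod\beta)-h\big(y\bmod\tfrac\beta p\big)\\
&=\tfrac12\log(2\pi ea)-\sH(\beta\Z,a)-\log\tfrac\beta p+\sF\big(\tfrac\beta p\Z,a\big).
\end{align*}
We add the two coordinates of mode $j$, use $b_jb_j'=2\pi p$, and drop the term
$-\sH(b_j'\Z,a_j)\le0$. The conditional entropy of mode $j$ is then at most
\[
\log p+\log(ea_j)-\sH(b_j\Z,a_j)+\sF\big(\tfrac{b_j}p\Z,a_j\big)
+\sF\big(\tfrac{b_j'}p\Z,a_j\big).
\]
By the upper bound in Lemma \ref{lem:F}, $\sF(\beta\Z,a)\to0$ as $\beta\to0$.
For a square cell both $\sF$ terms therefore vanish as $p\to\infty$. For a
rectangular cell the first $\sF$ term vanishes, and $b_j'/p=2\pi/\ell_j$. In
both cases the bound is at most $\log p+\log(ea_j)-\delta_j+o(1)$.

Let $H_0$ be the conditional entropy of $\bar U$ given $\Theta$ for one block of
$m$ modes. By \eqref{eq:budget}, $H_0<m\log p$ for all large $p$. Fix such a
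$p$, large enough that also
\begin{equation}\label{eq:tail}
4\,\E\big[y^2\,\mathbf 1\{|y|\ge b/2\}\big]\le\eta/2
\end{equation}
for $y\sim\mathcal N(0,a_j)$ and every active $j$.

\medskip\noindent\emph{Decoding $\bar U$.} Choose $H_1$ with
$H_0<H_1<m\log p$, and let
\[
\mathcal L(\Theta)=\big\{v\in\mathbb F_p^{2mn}:\
\Pr(\bar U=v\mid\Theta)\ge e^{-nH_1}\big\}.
\]
This list has at most $e^{nH_1}$ elements. The $n$ blocks are independent and
identically distributed, so the law of large numbers gives
$\Pr(\bar U\notin\mathcal L(\Theta))\to0$. The decoder outputs the unique
element of $\mathcal L(\Theta)$ in the observed coset if there is exactly one,
and outputs $0$ otherwise. Call the output $\hat U$.

Choose $\mathcal C$ uniformly among the Lagrangian subspaces. Each has $p^{mn}$
elements, and the symplectic group acts transitively on the nonzero vectors. So
a given nonzero vector lies in $\mathcal C$ with probability
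$(p^{mn}-1)/(p^{2mn}-1)\le p^{-mn}$. By the union bound, the error probability
averaged over $\mathcal C$ is at most
\[
\Pr(\bar U\notin\mathcal L(\Theta))+e^{nH_1}p^{-mn},
\]
which tends to $0$ as $n\to\infty$. Hence there exist $n$ and $\mathcal C$ with
$b^2\Pr(\hat U\ne\bar U)\le\eta/2$.

\medskip\noindent\emph{Estimating the active coordinates.} Let $y$ be a
coordinate of an active mode, so that its period is $b$. Let $\hat y$ be the
corresponding coordinate of $\Phi(\hat U+\Theta)$, reduced modulo $b$ to
$[-b/2,b/2)$. There are three cases.
\begin{itemize}
\item If $|y|<b/2$ and $\hat U=\bar U$, then $\hat y=y$.
\item If $|y|<b/2$ and $\hat U\ne\bar U$, then $|y-\hat y|\le b$.
\item If $|y|\ge b/2$, then $|y-\hat y|\le2|y|$.
\end{itemize}
Together with \eqref{eq:tail}, these give
\[
\E(y-\hat y)^2\le b^2\Pr(\hat U\ne\bar U)
+4\,\E\big[y^2\,\mathbf 1\{|y|\ge b/2\}\big]\le\eta .\qquad\qed
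\]

\section{Positivity of the degeneracy gain}\label{app:delta}

The entropy of a distribution is at least one minus its largest probability.
Hence $\sH(\ell\Z,a)$ is at least the error probability of the best guess of
$y\sim\mathcal N(0,a)$ from $y\bmod\ell$. The best guess is the representative
closest to $0$, and its error probability is $2Q(\ell/(2\sqrt a))$, where $Q$ is
the standard Gaussian tail function.

The dual of $\frac{2\pi}\ell\Z$ is $\ell\Z$. So Lemma \ref{lem:F} gives
\[
\sF\big(\tfrac{2\pi}\ell\Z,a\big)\le2\sum_{k\ge1}e^{-a\ell^2k^2}
\le\frac2{e^{a\ell^2}-1}.
\]
Therefore
\[
\delta(\ell,a)\ge\delta_0(\ell,a):=
2Q\Big(\frac\ell{2\sqrt a}\Big)-\frac2{e^{a\ell^2}-1}.
\]
As $\ell\to\infty$, the first term of $\delta_0$ is
$\exp\big(-(1+o(1))\,\ell^2/(8a)\big)$ and the second is
$\exp\big(-(1+o(1))\,a\ell^2\big)$. If $a^2>1/8$, it follows that
$\delta_0(\ell,a)>0$ for all large $\ell$. Taking $a=\sigma^2$ proves the second
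statement of Theorem \ref{thm:degenerate}.

Since $e^2<8$, we can fix $\ell$ with $\delta_0(\ell,1/e)>0$. The function
$\delta_0(\ell,\sigma^2)-\log(e\sigma^2)$ is continuous in $\sigma$ and positive
at $\sigma=1/\sqrt e$. It is therefore positive on an interval
$[1/\sqrt e,\sigma_1]$ with $\sigma_1>1/\sqrt e$. This is the fact used in the
proof of Corollary \ref{cor:threshold}. \qed

\end{document}
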